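\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{{\mathbb{S}^1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Stochastic CH equation with and without viscosity]
{Global well-posedness of the Camassa--Holm equation
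with gradient noise, with and without viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the periodic Camassa--Holm equation with viscosity $\ep\ge0$ and
Stratonovich noise $\sigma(x)\pd_xu\circ\d W$. For $\ep=0$ and arbitrary
finite-energy data, we prove that there is exactly one global dissipative
solution on any given stochastic basis. It obeys an Oleinik bound, is stable
under $H^1$ perturbations of the data, and is the almost sure limit of the
viscous solutions. Here $\sigma$ may be any $W^{2,\infty}$ function whose
second derivative is Lipschitz near the zeros of $\sigma$. For $\ep>0$ we
prove global well-posedness in $H^m$ under the sharp condition $\sigma\in H^m$.
Neither result requires moments of the data. The inviscid problem is solved
path by path after a change of variables. Uniqueness follows from a
Lagrangian stability estimate that is independent of the one-sided
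Lipschitz constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
This paper concerns the Cauchy problem for
\begin{equation}\label{eq:sch}
\begin{aligned}
0&=\d u+\bigl[uu_x+P_x-\ep u_{xx}\bigr]\d t
-\tfrac12\sigma(\sigma u_x)_x\,\d t+\sigma u_x\,\d W,\\
P&=P[u]:=K*\bigl(u^2+\tfrac12u_x^2\bigr),
\qquad (t,x)\in(0,T)\times\T .
\end{aligned}
\end{equation}
Here $\T=\R/\mathbb Z$, $\ep\ge0$, $\sigma=\sigma(x)$, and $W$ is a real
Brownian motion. The kernel $K$ inverts $1-\pd_x^2$. It is $1$-periodic and
agrees on $[0,1]$ with $K_0(x)=\cosh(x-\frac12)/(2\sinh\frac12)$.
The two terms containing $\sigma$ form the Stratonovich differential
$\sigma u_x\circ\d W$.

For $\ep=0$ and $\sigma\equiv0$, \eqref{eq:sch} is the Camassa--Holm (CH)
equation \cite{CH}. Its solutions can break, meaning that $u_x\to-\infty$ in
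finite time, and weak solutions are not unique afterwards. Conservative
solutions \cite{BCc} retain the energy that concentrates at breaking, while
dissipative solutions discard it. Xin and Zhang \cite{XZ} obtained
dissipative solutions by vanishing viscosity, together with the Oleinik bound
$u_x\le C(1+1/t)$. Bressan and Constantin \cite{BCd} constructed a semigroup
of such solutions. Uniqueness was proved by Jamr\'oz \cite{Jam}, and by
Grunert \cite{Gru} in a different formulation.

\subsection{Stochastic CH equation}
Gradient noise in the CH equation goes back to \cite{Holm,CrH}. Regular
solutions exist locally in time \cite{ABD,ART}, and globally in the presence
of suitable diffusion or additional noise \cite{APT}. Recent work on linear
multiplicative and on additive noise includes \cite{LYZ,CLYZ}.

Two papers are closest to this one. Holden, Karlsen and Pang \cite{HKP}
treated $\ep>0$. They proved strong well-posedness in $H^m$, $m\ge1$, when
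$\sigma\in W^{m+1,\infty}$ and the $H^m$ norm of the data has a finite moment
of order $p_0>4$. Galimberti, Holden, Karlsen and Pang \cite{GHKP} treated
$\ep=0$. For $\sigma\in W^{2,\infty}$ they constructed global martingale
solutions, on a new probability space and along a subsequence of viscosities.
Their theorem does not include uniqueness, and they point out that no Oleinik
bound is known for \eqref{eq:sch}. Such a bound is available for the related
stochastic Hunter--Saxton equation, see \cite{HKPsde}. To our knowledge,
pathwise uniqueness and strong existence beyond wave breaking have remained
open for \eqref{eq:sch} with $\ep=0$ and non-constant $\sigma$.

\subsection{Main results}
The solution concepts are given in Section~\ref{sec:def}. Initial data are
always $\mathcal F_0$-measurable, and no integrability is assumed unless
stated. We first improve \cite[Theorems 1.1 and 1.2]{HKP}.

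\begin{thm}[Viscous well-posedness in $H^m$]\label{thm:visc}
Let $\ep>0$, $m\in\N$ and $\sigma\in H^m(\T)$. For every $H^m(\T)$-valued
$u_0$, equation \eqref{eq:sch} has a unique strong $H^m$ solution $u$. If
$u_0\in L^r(\Omega;H^1)$ with $2\le r<\infty$, then
$u\in L^r\bigl(\Omega;C([0,T];H^1)\cap L^2(0,T;H^2)\bigr)$.
\end{thm}

Among coefficients without zeros, the condition $\sigma\in H^m$ is also
necessary (Proposition~\ref{prop:sharp}).

Our principal result extends the well-posedness theory to $\ep=0$. It assumes
\begin{equation}\label{eq:H}\tag{H}
\sigma\in W^{2,\infty}(\T),\quad\text{and $\sigma''$ is Lipschitz on a
neighbourhood of $\{\sigma=0\}$.}
\end{equation}
This covers every $\sigma\in W^{3,\infty}$, and every
$\sigma\in W^{2,\infty}$ without zeros.

\begin{thm}[Inviscid well-posedness in $H^1$]\label{thm:inv}
Let $\ep=0$ and assume \eqref{eq:H}. For every $H^1(\T)$-valued $u_0$,
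equation \eqref{eq:sch} has a unique dissipative strong solution $u$.
It has the following properties.
\begin{itemize}
\item[(a)] There is an a.s.\ finite random variable $\cC$ with
$u_x(t,\cdot)\le\cC(1+1/t)$ for all $t\in(0,T]$. If $u_0\in L^r(\Omega;H^1)$
with $2\le r<\infty$, then $\Ex\sup_t\norm{u(t)}_{H^1}^r<\infty$.
\item[(b)] Let $\ep_n\downarrow0$ and $u_{0,n}\to u_0$ in $H^1$ a.s. Then the
whole sequence of corresponding viscous solutions converges to $u$ in
$C([0,T]\times\T)\cap L^2(0,T;H^1)$, a.s.
\item[(c)] If $\tilde u$ is the dissipative strong solution with datum
$\tilde u_0$, then a.s.
\[
\norm{u-\tilde u}_{L^\infty([0,T]\times\T)}
\le\cC'\norm{u_0-\tilde u_0}_{H^1}^{1/2},
\]
where $\cC'$ depends only on $\sigma$, $T$, and upper bounds for
$\sup_t|W_t|$ and for the $L^\infty(0,T;H^1)$ norms of $u$ and $\tilde u$.
\end{itemize}
\end{thm}

The one-sided estimate needs only the regularity of $\sigma$ used in
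\cite{GHKP}.

\begin{thm}[Oleinik estimate]\label{thm:ole}
Let $\sigma\in W^{2,\infty}(\T)$, and let $u^\ep$, $0<\ep\le1$, be the strong
$H^1$ solutions with a common datum $u_0$. There is a stochastically bounded
family of random variables $\cC_\ep$ such that a.s.
\[
\int_\T\bigl(u^\ep_x(t,x)-\cC_\ep(1+1/t)\bigr)_+^2\,\d x\le\cC_\ep\,\ep,
\qquad 0<t\le T.
\]
\end{thm}

We do not settle inviscid uniqueness when $\sigma''$ is merely bounded near a
zero of $\sigma$. Remark~\ref{rem:open} locates the difficulty.

\subsection{Organisation of paper}
Section~\ref{sec:def} defines solutions. In Section~\ref{sec:visc} we derive
Theorem~\ref{thm:visc} from the classical variational theory, using that the
nonlinearity is locally Lipschitz from $H^m$ to $H^{m-1}$.

In Section~\ref{sec:flow} we remove the noise by the flow of $\sigma$. This
is the Doss--Sussmann device \cite{Doss,Sus}, applied to local CH solutions in
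\cite{ABD}. Sections~\ref{sec:apriori} and \ref{sec:limit} contain pathwise
estimates and the passage to the limit $\ep\downarrow0$. There we adapt the
truncated energies and the propagation of compactness of \cite{XZ} to
variable coefficients.

Section~\ref{sec:unique} proves uniqueness. We use characteristics as in
Dafermos \cite{Daf} and Jamr\'oz \cite{Jam}, the square root of the Jacobian
as in \cite{Len,Lee}, and the transversality of breaking exploited by Bressan
and Constantin \cite{BCd}. Characteristics may branch at $t=0$, which is a
central difficulty in \cite{Jam}. We avoid it by starting them at a time
$s>0$ and proving stability with a constant independent of $s$. The appendix
states two tools that we quote.

\section{Solution concepts}\label{sec:def}

Fix a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\prob)$ satisfying
the usual conditions, and a Brownian motion $W$ on it. An adapted process $u$
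\emph{solves \eqref{eq:sch} weakly} with datum $u_0$ if, for each
$\varphi\in C^1(\T)$, a.s.\ for all $t\in[0,T]$,
\begin{align*}
\int_\T(u(t)-u_0)\varphi\,\d x
&=\int_0^t\!\!\int_\T\Bigl[-uu_x\varphi+(P-\ep u_x)\varphi_x
-\tfrac12\sigma u_x(\sigma\varphi)_x\Bigr]\d x\,\d s\\
&\quad-\int_0^t\!\!\int_\T\sigma u_x\varphi\,\d x\,\d W.
\end{align*}

\begin{defin}[Strong $H^m$ solution]
For $\ep>0$, a strong $H^m$ solution is an adapted process that solves
\eqref{eq:sch} weakly and has paths in $C([0,T];H^m)\cap L^2(0,T;H^{m+1})$.
\end{defin}

\begin{defin}[Dissipative strong solution]\label{def:diss}
For $\ep=0$, a dissipative strong solution is an adapted process that solves
\eqref{eq:sch} weakly and a.s.\ satisfies
\begin{itemize}
\item[(i)] $u\in C([0,T]\times\T)\cap L^\infty(0,T;H^1)$;
\item[(ii)] $u_x$ is bounded above on $(s,T)\times\T$ for every $s>0$;
\item[(iii)] $u(t)\to u(0)$ in $H^1$ as $t\downarrow0$.
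\end{itemize}
\end{defin}

Uniqueness means indistinguishability. Under (i), the path $t\mapsto u(t)$ is
weakly continuous in $H^1$. Hence (iii) only says that
$\limsup_{t\downarrow0}\norm{u(t)}_{H^1}\le\norm{u(0)}_{H^1}$.
Conditions (ii) and (iii) are weak forms of the two admissibility conditions
in \cite{Jam}. Without (ii), conservative solutions would violate uniqueness
already for $\sigma\equiv0$.

We write $\norm f_m^2=\norm f_{L^2}^2+\norm{\pd_x^mf}_{L^2}^2$ for $m\ge1$,
and $f^\delta=f*\varrho_\delta$ for a standard spatial mollification.
Integrals without a domain are over $\T$.

\section{The viscous equation and proof of Theorem \ref{thm:visc}}
\label{sec:visc}

Let $\ep>0$ and $\sigma\in H^m$. We use the triple
$H^{m+1}\subset H^m\subset H^{m-1}$ with the pairing
$[f,u]_m=\int fu-\int\pd_x^{m-1}f\,\pd_x^{m+1}u$. Set
\[
Lu=\ep u_{xx}+\tfrac12\sigma(\sigma u_x)_x,\qquad Bu=-\sigma u_x,\qquad
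\cN(u)=uu_x+\pd_xP[u].
\]

\begin{lem}[Structure of the coefficients]\label{lem:coef}
The operators $L\colon H^{m+1}\to H^{m-1}$ and $B\colon H^{m+1}\to H^m$ are
bounded, and for some $c,C>0$,
\begin{equation}\label{eq:coer}
2[Lu,u]_m+\norm{Bu}_m^2\le-c\norm u_{m+1}^2+C\norm u_m^2 .
\end{equation}
The map $\cN\colon H^m\to H^{m-1}$ is Lipschitz on bounded sets, and
\begin{equation}\label{eq:tame}
\norm{\cN(u)}_{H^{m-1}}\le C\norm u_1\norm u_m,\qquad
[\cN(u),u]_1=0\quad(u\in H^2).
\end{equation}
\end{lem}

\begin{proof}
Boundedness holds because multiplication by $\sigma$ preserves $H^m$ and
$H^{m-1}$. Put $f=\sigma u_x$ and define $r_1,r_2$ by
\[
\pd_x^mf=\sigma\pd_x^{m+1}u+r_1,\qquad
\pd_x^{m-1}(\sigma f_x)=\sigma\pd_x^mf+r_2 .
\]
The Leibniz rule gives
$\norm{r_1}_{L^2}+\norm{r_2}_{L^2}\le C\norm u_{W^{m,\infty}}$. The terms
$\int\sigma^2(\pd_x^{m+1}u)^2$ cancel, and the left side of \eqref{eq:coer}
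equals
\[
-2\ep\norm{u_x}_m^2
+\int\bigl[(\sigma r_1-r_2)\pd_x^{m+1}u+r_1^2-\sigma\sigma'uu_x\bigr].
\]
Now \eqref{eq:coer} follows from
$\norm u_{W^{m,\infty}}\le\delta\norm u_{m+1}+C_\delta\norm u_m$.

Since $K'\in L^2$, we have $\norm{K'*f}_{H^{m-1}}\le C\norm f_{W^{m-1,1}}$. So
$\cN$ is the diagonal of a bounded bilinear map $H^m\times H^m\to H^{m-1}$.
The first part of \eqref{eq:tame} follows from the interpolation inequalities
$\norm{u^2}_m\le C\norm u_{L^\infty}\norm u_m$ and
$\norm{u_x^2}_{W^{m-1,1}}\le C\norm u_1\norm u_m$. Finally,
\[
[\cN(u),u]_1=\int uu_x(u-u_{xx})-\int u_x\bigl(u^2+\tfrac12u_x^2\bigr)=0.
\qedhere
\]
\end{proof}

For $R\in(0,\infty]$ let $\cN_R(u)=\min(1,R/\norm u_m)^2\cN(u)$. For finite
$R$ this is $\cN$ composed with the projection onto a ball of $H^m$, so it is
globally Lipschitz from $H^m$ to $H^{m-1}$. It also satisfies \eqref{eq:tame}.
Consider
\begin{equation}\label{eq:trunc}
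\d u=\bigl(Lu-\cN_R(u)\bigr)\d t+Bu\,\d W,
\end{equation}
which is \eqref{eq:sch} when $R=\infty$.

\begin{prop}[Energy estimates]\label{prop:energy}
Let $u$ be a strong $H^m$ solution of \eqref{eq:trunc}. For $\lambda>0$ and
$2\le r<\infty$,
\begin{gather}
\prob\Bigl(\sup_t\norm u_1>\lambda\Bigr)
\le\prob\bigl(\norm{u_0}_1^2>\lambda\bigr)+C/\lambda,\label{eq:tight}\\
\Ex\sup_t\norm u_1^r+\Ex\Bigl(\ep\int_0^T\norm{u_x}_1^2\,\d t\Bigr)^{r/2}
\le C_r\,\Ex\norm{u_0}_1^r .\label{eq:mom}
\end{gather}
The constants are independent of $R$ and $u_0$. If $\sigma\in W^{2,\infty}$,
they are also independent of $\ep$.
\end{prop}

\begin{proof}
Let $q=u_x$ and $Z=\norm u_1^2$. It\^o's formula and \eqref{eq:tame} give
\begin{equation}\label{eq:energy}
\d Z+2\ep\norm q_1^2\,\d t
=\int\bigl[\sigma'^2q^2+\sigma\sigma'(qq_x-uq)\bigr]\d x\,\d t+\d\mathcal M,
\end{equation}
where $\d\mathcal M=\int\sigma'(u^2-q^2)\,\d x\,\d W$. Using
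$\norm q_{L^\infty}\le\delta\norm q_1+C_\delta\norm q_{L^2}$, we bound the
drift on the right by $\ep\norm q_1^2+C_1Z$. In the same way, for any
$\delta>0$,
\[
\Bigl|\int\sigma'(u^2-q^2)\Bigr|^2
\le Z\bigl(\delta^2\ep\norm q_1^2+C_\delta Z\bigr).
\]
If $\sigma\in W^{2,\infty}$, we integrate $\sigma\sigma'qq_x$ by parts
instead. The two bounds then become $C_1Z$ and $CZ^2$, uniformly in $\ep$.

Thus $e^{-C_1t}Z$ is a non-negative local supermartingale. The maximal
inequality on the event $\{Z(0)\le\lambda\}$ yields \eqref{eq:tight}. Next let
$X_t=\sup_{[0,t]}Z+\ep\int_0^t\norm q_1^2\,\d s$. Then
\[
X_t\le2Z(0)+2C_1\int_0^tZ\,\d s+2\sup_{[0,t]}|\mathcal M|,\qquad
\langle\mathcal M\rangle_t^{1/2}\le2\delta X_t+C_\delta\int_0^tZ\,\d s .
\]
After localisation, the Burkholder--Davis--Gundy inequality in
$L^{r/2}(\Omega)$, a small choice of $\delta$, and Gronwall's lemma give
\eqref{eq:mom}.
\end{proof}

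\begin{proof}[Proof of Theorem \ref{thm:visc}]
Let $w$ be the difference of two solutions with the same datum. Stop when the
norm of either one in $C([0,t];H^m)\cap L^2(0,t;H^{m+1})$ exceeds a given
level. Up to that time, Lemma~\ref{lem:coef} and Young's inequality give
$\d\norm w_m^2\le C\norm w_m^2\,\d t+\d(\text{martingale})$, so $w=0$. This
proves uniqueness, also for solutions defined up to a stopping time.

For existence we may assume that $\norm{u_0}_m$ is bounded, by patching over
the events $\{n\le\norm{u_0}_m<n+1\}\in\mathcal F_0$. For finite $R$,
Lemma~\ref{lem:coef} and Theorem~\ref{thm:KR} provide a solution $u^R$ of
\eqref{eq:trunc}. By \eqref{eq:coer} and \eqref{eq:tame}, the process
\[
\exp\Bigl(-C\int_0^t\bigl(1+\norm{u^R}_1^2\bigr)\d s\Bigr)\norm{u^R(t)}_m^2
\]
is a non-negative local supermartingale, with $C$ independent of $R$. Together
with \eqref{eq:tight}, this shows that
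$\prob(\sup_t\norm{u^R}_m\ge R)\to0$ as $R\to\infty$. Each $u^R$ solves
\eqref{eq:sch} until its norm reaches $R$, and these local solutions are
consistent by uniqueness. They therefore define a global solution. The moment
bound is \eqref{eq:mom}.
\end{proof}

\begin{prop}[Sharpness]\label{prop:sharp}
Let $\ep>0$, and let $\sigma\in W^{1,1}(\T)$ have no zeros. Suppose that for
both $u_0=\sin2\pi x$ and $u_0=\cos2\pi x$ there is a strong $H^m$ solution in
$L^2\bigl(\Omega;C([0,T];H^1)\cap L^2(0,T;H^2)\bigr)$. Then $\sigma\in H^m$.
\end{prop}

\begin{proof}
With $\alpha=\ep+\sigma^2/2$ we have
$Lu=\alpha u_{xx}+\frac12\alpha'u_x=\sqrt\alpha(\sqrt\alpha\,u_x)_x$. Hence
\begin{equation}\label{eq:sharp}
\frac{\alpha'}2\int_0^tu_x\,\d s
=u(t)-u_0+\int_0^t\bigl(\cN(u)-\alpha u_{xx}\bigr)\d s
+\sigma\int_0^tu_x\,\d W .
\end{equation}
In the $C^1$ coordinate $y=\int_0^x\alpha^{-1/2}$, the mean $\bar u=\Ex u$
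solves $\bar u_t=\bar u_{yy}-\Ex\cN(u)$, with a source in
$L^\infty(0,T;L^2)$. The operator $\pd_ye^{t\pd_y^2}\colon L^2\to L^\infty$
has norm $O(t^{-3/4})$. So Duhamel's formula shows that
$\bar u_x(t)\to u_0'$ uniformly as $t\downarrow0$.

The expectation of the right side of \eqref{eq:sharp} lies in $L^2$. Taking
$t$ small, we see that $\alpha'$ is locally in $L^2$ on $\{u_0'\ne0\}$. These
sets for the two data cover $\T$. Thus $\alpha\in H^1$, and $\sigma\in H^1$
because $\sigma$ has no zeros.

Now suppose $\sigma\in H^k$ with $1\le k<m$. The right side of
\eqref{eq:sharp} is a.s.\ in $H^k$, and $u_x(t)\to u_0'$ uniformly because
$m\ge2$. Dividing by $\int_0^tu_x\,\d s\in H^m$ as before gives
$\alpha'\in H^k$. Hence $\sigma\in H^{k+1}$, and induction completes the proof.
\end{proof}

\section{Removing the noise}\label{sec:flow}

From now on $\sigma\in W^{2,\infty}$. Let $\phi_w$, $w\in\R$, be the flow of
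$\sigma$, so that $\pd_w\phi_w=\sigma(\phi_w)$ and $\phi_0=\mathrm{id}$. For a
fixed orientation-preserving $W^{2,\infty}$ diffeomorphism $\chi$ of $\T$,
lifted to $\R$, set
\[
\Phi(t,y)=\phi_{W_t}(\chi(y)),\qquad J=\Phi_y,\qquad\kappa=1/J .
\]

\begin{lem}[Choice of coordinates]\label{lem:coord}
The functions $\Phi$ and $J$ are continuous in $(t,y)$. There is
$\Lambda\ge1$, depending only on $\sigma$, $\chi$ and a bound for
$\sup_t|W_t|$, such that
\begin{equation}\label{eq:A2}
\Lambda^{-1}\le\kappa\le\Lambda,\qquad|\kappa_y|\le\Lambda .
\end{equation}
Under \eqref{eq:H}, a deterministic $\chi$ can be chosen so that also
\begin{equation}\label{eq:A3}
|\kappa_{yy}|\le\Lambda .
\end{equation}
\end{lem}

\begin{proof}
The first statements follow from
$\pd_x\phi_w=\exp\int_0^w\sigma'(\phi_r)\,\d r$.

Assume \eqref{eq:H}. Take a smooth cut-off $0\le\vartheta\le1$ that equals $1$
near $\{\sigma=0\}$ and is supported where $\sigma''$ is Lipschitz. Put
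$\sigma_1=\vartheta\sigma+(1-\vartheta)\operatorname{sgn}\sigma$. Then
$\sigma_1\in W^{3,\infty}$ and $\sigma=\rho\sigma_1$, where
$\rho\in W^{2,\infty}$ is positive and equals $1$ near $\{\sigma=0\}$. Solve
\[
\chi'=c\rho(\chi),\qquad\chi(0)=0,\qquad c=\int\rho^{-1}.
\]
This gives a $W^{3,\infty}$ diffeomorphism of $\T$. Let $\tilde\phi_w$ be the
flow of the $W^{3,\infty}$ field $c^{-1}\sigma_1\circ\chi$. Then
$\phi_w\circ\chi=\chi\circ\tilde\phi_w$, and the right side has bounded
derivatives of orders one to three, locally uniformly in $w$.
\end{proof}

For a function $v(t,y)$ with values in $H^1$, write
\begin{gather*}
p=v_y,\qquad b=\kappa v,\qquad\beta=\kappa_yv,\qquad
e=Jv^2+\tfrac12\kappa p^2,\\
(\Pi,Q)(t,y)=\int(K,K')\bigl(\Phi(t,y)-\Phi(t,y')\bigr)\,e(t,y')\,\d y',
\qquad g=J(v^2-\Pi).
\end{gather*}
If $v(t,y)=u(t,\Phi(t,y))$, then $u_x\circ\Phi=\kappa p$, $P\circ\Phi=\Pi$ and
$P_x\circ\Phi=Q$. From $P_{xx}=P-u^2-\frac12u_x^2$ we get
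\begin{equation}\label{eq:Qy}
-Q_y=\tfrac12\kappa p^2+g .
\end{equation}
Note also that $b_y=\kappa p+\beta$.

\begin{prop}[Equivalent random PDE]\label{prop:equiv}
Let $u$ be adapted with $u(0)=u_0$ and paths in
$C([0,T]\times\T)\cap L^\infty(0,T;H^1)$. If $\ep>0$, assume also that its
paths lie in $L^2(0,T;H^2)$. Then $u$ solves \eqref{eq:sch} weakly if and only
if a.s.\ $v=u\circ\Phi$ is a distributional solution of
\begin{equation}\label{eq:v}
v_t+bv_y+Q=\ep\kappa(\kappa v_y)_y .
\end{equation}
\end{prop}

\begin{proof}
Let $T_wf=f\circ\phi_w$ and $\cA=\sigma\pd_x$. The adjoint
$T_w^*\varphi=(\varphi\circ\phi_{-w})\pd_x\phi_{-w}$ is bounded on $H^1$,
locally uniformly in $w$. So $T_w$ acts on $H^1$, $L^2$ and $H^{-1}$, and it
commutes with $\cA\colon H^1\to L^2$ and $\cA\colon L^2\to H^{-1}$.

Suppose $z$ is adapted, with paths in $C([0,T];L^2)\cap L^\infty(0,T;H^1)$,
and $\d z=f_1\,\d t+f_2\,\d W$ with $f_1\in L^1(0,T;H^{-1})$ and
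$f_2\in L^2(0,T;L^2)$ a.s. We claim that, weakly,
\begin{equation}\label{eq:IW}
\d(T_{\pm W}z)=T_{\pm W}\Bigl[\bigl(f_1\pm\cA f_2+\tfrac12\cA^2z\bigr)\d t
+(f_2\pm\cA z)\,\d W\Bigr].
\end{equation}
For $\varphi\in H^1$, the function $(w,z)\mapsto\langle T_wz,\varphi\rangle$
is $C^2$ on $\R\times H^1$ and linear in $z$. Its first two $w$-derivatives
are $\langle T_w\cA z,\varphi\rangle$ and
$\langle T_w\cA z,\cA^*\varphi\rangle$. It\^o's formula therefore gives
\eqref{eq:IW} for $z^\delta$. Each term converges as $\delta\downarrow0$,
because a.s.\ $(z^\delta,f_1^\delta,f_2^\delta)\to(z,f_1,f_2)$ in
$L^2_tH^1\times L^1_tH^{-1}\times L^2_tL^2$. This proves the claim.

Put $F=\ep u_{xx}-\cN(u)\in L^2(0,T;L^2)$. Equation \eqref{eq:sch} reads
$\d u=(F+\frac12\cA^2u)\,\d t-\cA u\,\d W$. By \eqref{eq:IW} with the upper
sign, it implies $\d(T_Wu)=T_WF\,\d t$. The converse follows from
\eqref{eq:IW} with the lower sign and $z=T_Wu$. Composing
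$\d(T_Wu)=T_WF\,\d t$ with $\chi$ gives \eqref{eq:v}.
\end{proof}

We call $v$ a \emph{dissipative solution} of \eqref{eq:v} if it solves
\eqref{eq:v} with $\ep=0$ and satisfies (i)--(iii) of
Definition~\ref{def:diss}. These conditions hold for $u$ exactly when they
hold for $v$. For (iii), this is because $t\mapsto\Phi(t,\cdot)$ is continuous
in $C^1$.

Until Section~\ref{sec:conclusion}, the path $W$ is fixed and the analysis is
deterministic. All solutions considered satisfy $\sup_t\norm{v(t)}_1\le M$,
and $C$ denotes a constant depending only on $\Lambda$, $M$ and $T$. In
particular, $v,b,\beta,\Pi,Q,g$ are bounded by such a constant.

\section{A priori estimates}\label{sec:apriori}

Assume \eqref{eq:A2} and $0<\ep\le1$. Let
$v\in C([0,T];H^1)\cap L^2(0,T;H^2)$ solve \eqref{eq:v}. By \eqref{eq:Qy},
\begin{equation}\label{eq:p}
p_t+(bp)_y=\tfrac12\kappa p^2+g+\ep(\kappa^2p_y+\kappa\kappa_yp)_y .
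\end{equation}
Let $S$ be $C^1$ and piecewise $C^2$, with $0\le S''\le1$, and let
$\psi\in C^1(\T)$. Since $p\in L^2_tH^1$ and $p_t\in L^2_tH^{-1}$, we may test
\eqref{eq:p} with $\psi S'(p)$. This gives
\begin{equation}\label{eq:ent}
\frac{\d}{\d t}\int\psi S(p)=\int\bigl[\psi_ybS(p)+\psi G_S\bigr]
-\ep\int(\psi S'(p))_y(\kappa^2p_y+\kappa\kappa_yp),
\end{equation}
where
\[
G_S=\kappa\bigl(pS-\tfrac12p^2S'\bigr)+\beta(S-pS')+gS' .
\]
For $\psi=1$, Young's inequality yields
\begin{equation}\label{eq:ent1}
\frac{\d}{\d t}\int S(p)+\frac\ep2\int S''(p)\kappa^2p_y^2\le\int G_S+C\ep .
\end{equation}
For $R\ge1$ we shall use
\[
\mu=\mu_R(p)=(-p-R)_+,\qquad S_R(p)=\tfrac12p^2-\tfrac12\mu^2 .
\]
Then $S_R'=p+\mu=\max(p,-R)$ and $S_R-pS_R'=R\mu-S_R$. A direct computation
gives
\begin{equation}\label{eq:GR}
G_{S_R}=-\tfrac R2\kappa(\mu^2+R\mu)+\beta(R\mu-S_R)+g(p+\mu).
\end{equation}

\begin{prop}[Estimates uniform in $\ep$]\label{prop:apriori}
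For $0\le s\le t\le T$ and $R\ge1$,
\begin{gather}
\norm{p(t)}_{L^2}^2\le\norm{p(s)}_{L^2}^2+C(t-s),\qquad
\norm{v(t)}_1^2\le\norm{v(s)}_1^2+C(t-s),\label{eq:en}\\
\ep\int_0^T\!\!\int p_y^2\le C,\qquad
\int_0^T\!\!\int\mu_R(p)^2\le\frac CR .\label{eq:neg}
\end{gather}
There is $A>0$, depending only on $\Lambda$ and $M$, such that with
$\ell(t)=A+4\Lambda/t$,
\begin{equation}\label{eq:ole}
\int\bigl(p(t)-\ell(t)\bigr)_+^2\le C\ep,\qquad0<t\le T.
\end{equation}
Finally, for each $\psi\in C^1(\T)$, the total variation of
$t\mapsto\int\psi p^2$ is bounded independently of $\ep$.
\end{prop}

\begin{proof}
For $S=p^2/2$ the cubic terms cancel and $G_S=-\frac12\beta p^2+gp$. So
\eqref{eq:ent1} gives the first bounds in \eqref{eq:en} and \eqref{eq:neg},
and then \eqref{eq:ent} gives the bound on the total variation. Testing
\eqref{eq:v} with $v$ shows that $\frac{\d}{\d t}\int v^2\le C$, which
completes \eqref{eq:en}.

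Since $0\le S_R\le p^2/2$, $|S_R-pS_R'|\le p^2/2$ and $|S_R'|\le|p|$, we have
\[
\frac{\d}{\d t}\int S_R(p)\le-\frac R{2\Lambda}\int\mu^2+C .
\]
This proves the second bound in \eqref{eq:neg}.

For \eqref{eq:ole}, choose $C_0\ge1$ with $|\beta|,|g|\le C_0$, and set
$A=4\Lambda C_0$. Take $S=\frac12w^2$ with $w=(p-\ell(t))_+$. The time
dependence of $\ell$ adds $-\dot\ell\int w$ to the right side of
\eqref{eq:ent1}. Where $w>0$ we have $p>\ell$,
$pS-\frac12p^2S'=-\frac12\ell pw$ and $|S-pS'|\le pw$. Therefore
\[
G_S-\dot\ell w
\le w\Bigl[-p\Bigl(\frac\ell{2\Lambda}-C_0\Bigr)+C_0+\frac{4\Lambda}{t^2}\Bigr]
\le w\Bigl[-\frac{\ell^2}{4\Lambda}+C_0+\frac{4\Lambda}{t^2}\Bigr]\le0 .
\]
Hence $\int w(t)^2\le\int w(s)^2+C\ep$ for $0<s<t$. As $s\downarrow0$ we have
$\int w(s)^2\to0$, because $p\in C([0,T];L^2)$ and $\ell(s)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ole}]
Take $\chi=\mathrm{id}$ and $v=u^\ep\circ\Phi$. Then
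$(u^\ep_x\circ\Phi-\Lambda\ell)_+\le\Lambda(p-\ell)_+$, so the estimate follows
from \eqref{eq:ole}. The constant can be taken to be a non-decreasing function
of $\sup_t|W_t|$ and $\sup_t\norm{u^\ep}_1$. By \eqref{eq:tight}, it is
stochastically bounded uniformly in $\ep$.
\end{proof}

\section{The vanishing viscosity limit}\label{sec:limit}

\begin{prop}[Compactness]\label{prop:comp}
Assume \eqref{eq:A2}. Let $v_n$ be solutions as in Section~\ref{sec:apriori},
with viscosities $\ep_n\to0$, $\sup_{n,t}\norm{v_n(t)}_1\le M$, and
$v_n(0)\to v_0$ in $H^1$. Then a subsequence converges in
$C([0,T]\times\T)\cap L^2(0,T;H^1)$ to a dissipative solution $v$ of
\eqref{eq:v} with $v(0)=v_0$. Moreover, $v_y(t)\le\ell(t)$ for all $t>0$.
\end{prop}

\begin{proof}
We pass to subsequences without relabelling.

\medskip
{\it 1. Weak limits.}
By \eqref{eq:neg}, the right side of \eqref{eq:v} tends to zero in
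$L^2_{t,y}$. So $\pd_tv_n$ is bounded in $L^2_{t,y}$. Hence $v_n\to v$
uniformly, and $p_n(t)\rightharpoonup p(t)$ in $L^2$ for every $t$. Lower
semicontinuity in \eqref{eq:ole} and \eqref{eq:en} gives $p(t)\le\ell(t)$ and
$\norm{v(t)}_1^2\le\norm{v_0}_1^2+Ct$. Thus $v$ satisfies (i)--(iii) of
Definition~\ref{def:diss}.

Apply Helly's theorem to $\int\psi p_n^2$ for a countable dense set of $\psi$.
Then the measures $p_n(t)^2\,\d y$ converge weakly for every $t$. It follows
that $g_n$ converges pointwise and boundedly to some function $\bar g$.

The sequence $p_n^2$ is equi-integrable on $(0,T)\times\T$. For the negative
tail, use $p^2\mathbf 1_{p<-2R}\le4\mu_R^2$ and \eqref{eq:neg}. For the
positive tail, \eqref{eq:ole} gives
$\limsup_n\iint p_n^2\mathbf 1_{p_n>2\ell(s)}\le M^2s$ for every $s\in(0,T)$.

So we may assume that $f(p_n)\rightharpoonup\bar f$ in $L^1$ for
$f=p^2,\mu_R,\mu_R^2,S_R$ and all $R\in\N$. These functions are convex, so
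$\Delta f:=\bar f-f(p)\ge0$. Moreover,
\begin{equation}\label{eq:split}
\Delta p^2=2\Delta S_R+\Delta\mu_R^2 .
\end{equation}
By \eqref{eq:en}, $\int\overline{p^2}(t)\le\norm{p(0)}_{L^2}^2+Ct$ for a.e.\
$t$. Since $p(t)\to p(0)$ in $L^2$, it follows that
\begin{equation}\label{eq:init}
\operatorname*{ess\,lim}_{t\downarrow0}\int\Delta S_R(t)=0 .
\end{equation}

\medskip
{\it 2. Renormalisation of the limit.}
Passing to the limit in \eqref{eq:p} gives
$p_t+(bp)_y=\frac12\kappa\overline{p^2}+\bar g$. Mollify this equation,
multiply by $S_R'(p^\delta)$, and integrate over $\T$. On $t\ge s>0$ we have
$p^\delta\le\ell(s)$, so $S_R'(p^\delta)$ and
$S_R(p^\delta)-p^\delta S_R'(p^\delta)$ are uniformly bounded. By
Lemma~\ref{lem:DL} we may let $\delta\downarrow0$. In $\mathcal D'(0,T)$ we
obtain
\begin{equation}\label{eq:ren}
\frac{\d}{\d t}\int S_R(p)
=\int\Bigl[G_{S_R}+\tfrac12\kappa S_R'(p)\,\Delta p^2\Bigr],
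\end{equation}
where $G_{S_R}$ is given by \eqref{eq:GR} with $\bar g$ in place of $g$.

\medskip
{\it 3. The defect vanishes.}
Pass to the limit in \eqref{eq:ent1} with $S=S_R$, and subtract
\eqref{eq:ren}. Using $S_R'\ge-R$ and \eqref{eq:split}, we find
\begin{align*}
\frac{\d}{\d t}\int\Delta S_R
&\le\int\Bigl[-\tfrac R2\kappa(\Delta\mu^2+R\Delta\mu)
+\beta(R\Delta\mu-\Delta S_R)+\bar g\Delta\mu
+\tfrac R2\kappa\Delta p^2\Bigr]\\
&=\int(R\kappa-\beta)\Delta S_R
+\int\Bigl(-\tfrac{R^2}2\kappa+R\beta+\bar g\Bigr)\Delta\mu .
\end{align*}
For large $R$ the last integral is non-positive. Gronwall's lemma and
\eqref{eq:init} then give $\Delta S_R=0$. By \eqref{eq:split} and
\eqref{eq:neg},
\[
\iint\Delta p^2=\iint\Delta\mu_R^2\le C/R
\]
for all large $R$. Hence $\Delta p^2=0$, and $p_n\to p$ strongly in
$L^2_{t,y}$. We can now pass to the limit in every term of \eqref{eq:v}.
\end{proof}

\section{Pathwise uniqueness and proof of Theorem \ref{thm:inv}}
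\label{sec:unique}

In this section we assume both \eqref{eq:A2} and \eqref{eq:A3}.

\subsection{Lagrangian representation}
Let $v$ be a dissipative solution, and fix $s\in(0,T)$. On $[s,T]$ the
velocity $b$ is continuous, and $b_y\le C_s$ for some finite $C_s$. Hence
\[
Y_t=b(t,Y),\qquad Y(s,\xi)=\xi,
\]
has a unique solution on $[s,T]$ for each $\xi\in\R$. The map $Y(t,\cdot)$ is
non-decreasing and Lipschitz, and $Y(t,\xi+1)=Y(t,\xi)+1$. In particular, it
is onto. Put $V(t,\xi)=v(t,Y(t,\xi))$.

For a.e.\ $\xi$, let $z=(a,c)$ solve the linear system
\begin{equation}\label{eq:lin}
z_t=\mathsf Az,\qquad
\mathsf A=\begin{pmatrix}\beta/2&\kappa/2\\ g&-\beta/2\end{pmatrix}(t,Y),
\qquad z(s)=\bigl(1,p(s,\xi)\bigr),
\end{equation}
on all of $[s,T]$. Let $\tau(\xi)$ be the first zero of $a$, with
$\tau=\infty$ if there is none. Define
\[
h(t,\xi)=\bigl(J(t,Y)V^2a^2+\tfrac12\kappa(t,Y)c^2\bigr)\mathbf 1_{t<\tau}.
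\]

\begin{lem}[Dynamics along characteristics]\label{lem:lag}
We have $Y_t=\kappa(t,Y)V$ and $V_t=-Q(t,Y)$. For a.e.\ $t\in[s,T]$, we have
$\int h\,\d\xi=\int e\,\d y$ and, for every $\xi$,
\begin{equation}\label{eq:PQ}
(\Pi,Q)(t,Y(t,\xi))=\int_{\xi-1}^\xi(K_0,K_0')
\bigl(\Phi(t,Y(t,\xi))-\Phi(t,Y(t,\eta))\bigr)h(t,\eta)\,\d\eta .
\end{equation}
\end{lem}

\begin{proof}
{\it 1. The equation for $V$.}
Mollifying \eqref{eq:v} gives
\[
\frac{\d}{\d t}v^\delta(t,Y)
=\int\varrho_\delta(Y-y)\bigl(b(t,Y)-b(t,y)\bigr)p(t,y)\,\d y-Q^\delta(t,Y).
\]
With $U=(Y-\delta,Y+\delta)$, the integral is at most a constant times
$\norm{b_y(t)}_{L^2(U)}\norm{p(t)}_{L^2(U)}$. This is bounded and tends to
zero for each $t$. Since $Q$ is bounded and continuous in $y$, we get
$V_t=-Q(t,Y)$.

\medskip
{\it 2. Differentiation in $\xi$.}
If $f\in W^{1,1}$, then $f\circ Y(t,\cdot)$ is absolutely continuous, because
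$Y(t,\cdot)$ is monotone and Lipschitz. Its derivative is $f'(Y)Y_\xi$, read
as zero where $Y_\xi=0$, and the substitution $y=Y(t,\xi)$ is valid in
integrals. Apply this to $b$, $Q$ and $v$, and use \eqref{eq:Qy} and Fubini's
theorem. We find that $Y_\xi$ and $V_\xi$ have representatives $\cY\ge0$ and
$\cV$ that are absolutely continuous in $t$ for a.e.\ $\xi$, with
\[
\cV=p\cY,\qquad\cY_t=b_y\cY=\kappa\cV+\beta\cY,\qquad
\cV_t=\bigl(\tfrac12\kappa p^2+g\bigr)\cY
\]
for a.e.\ $t$. Here all coefficients are evaluated at $(t,Y)$, and
$(\cY,\cV)=(1,p(s,\xi))$ at time $s$.

Up to the first zero of $\cY$, differentiation shows that
$(\sqrt{\cY},\cV/\sqrt{\cY})$ solves \eqref{eq:lin}. So that first zero is
$\tau$, and $\cY=a^2$ and $p(t,Y)^2\cY=c^2$ for a.e.\ $t<\tau$. Since
$\cY_t\le C_s\cY$, we have $\cY=0$ for $t\ge\tau$. Consequently
$h=e(t,Y)Y_\xi$ a.e.

Now write $\Pi$ and $Q$ as integrals over $y'\in(Y(t,\xi)-1,Y(t,\xi))$. There
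the argument of $K$ lies in $(0,1)$, where $K=K_0$. The substitution
$y'=Y(t,\eta)$ gives \eqref{eq:PQ}.
\end{proof}

\subsection{Stability}

\begin{prop}[Stability of dissipative solutions]\label{prop:stab}
If $v$ and $\tilde v$ are dissipative solutions bounded by $M$ in $H^1$, then
\[
\norm{v-\tilde v}_{L^\infty([0,T]\times\T)}
\le C\norm{v(0)-\tilde v(0)}_1^{1/2}.
\]
\end{prop}

\begin{proof}
Fix $s>0$ and form the Lagrangian variables of both solutions. None of the
constants below involves $s$ or $C_s$. Set $d=\norm{v(s)-\tilde v(s)}_1$ and
\begin{gather*}
D(t)=\sup_\xi\bigl(|Y-\tilde Y|+|V-\tilde V|\bigr),\qquad
H(t)=\int|h-\tilde h|\,\d\xi,\\
I(t)=d+\int_s^t(D+H)\,\d r .
\end{gather*}
Define also
\begin{align*}
N(\xi)&=1+|p(s,\xi)|+|\tilde p(s,\xi)|,\\
\zeta(t,\xi)&=|p(s,\xi)-\tilde p(s,\xi)|+N(\xi)I(t).
\end{align*}
Since $\norm N_{L^2}\le C$ and $d\le I$, we have
\begin{equation}\label{eq:Nzeta}
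\int N\zeta(t)\,\d\xi\le CI(t).
\end{equation}

\medskip
{\it 1. Differences of the continuous variables.}
The function $K_0$ is smooth and $\int h\,\d\xi\le C$. So \eqref{eq:PQ} gives
\[
|\Pi(t,Y)-\tilde\Pi(t,\tilde Y)|+|Q(t,Y)-\tilde Q(t,\tilde Y)|\le C(D+H).
\]
The equations for $Y$ and $V$ then yield
\begin{equation}\label{eq:D}
D(t)\le CI(t).
\end{equation}
The matrices $\mathsf A$ and $\tilde{\mathsf A}$ are bounded by $C$. By
\eqref{eq:A2} and \eqref{eq:A3}, their first rows differ by at most $CD$, and
their second rows by at most $C(D+H)$. Gronwall's lemma gives
$|z|+|\tilde z|\le CN$ and $|z-\tilde z|\le C\zeta$. The first row of
\eqref{eq:lin} and \eqref{eq:D} give one more time integral for $a$:
\begin{equation}\label{eq:a}
|a-\tilde a|(t)\le C\int_s^t\zeta\,\d r .
\end{equation}

\medskip
{\it 2. Differences of the breaking times.}
Fix $\xi$ with $\tau<\tilde\tau$ and $\tau\le T$. We claim that
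\begin{equation}\label{eq:tau}
|z(\tau)|\,\bigl(t\wedge\tilde\tau-\tau\bigr)_+\le C\int_s^t\zeta\,\d r,
\qquad s\le t\le T.
\end{equation}
We have $a(\tau)=0$, so $|c(\tau)|=|z(\tau)|>0$. By \eqref{eq:lin},
$|z(r)-z(\tau)|\le C|r-\tau|\,|z(\tau)|$ for $r\in[s,T]$. Since
$\kappa\ge\Lambda^{-1}$, there is $\theta>0$, depending only on $\Lambda$, $M$
and $T$, such that
\[
a_t(r)/c(\tau)\ge1/(4\Lambda)\quad\text{for a.e.\ $r\in[s,T]$ with
$|r-\tau|\le\theta$}.
\]
As $a>0$ before $\tau$, this forces $c(\tau)<0$.

Let $t>\tau$ and $r=\min(t,\tilde\tau,\tau+\theta)$. Then $\tilde a(r)\ge0$,
while $a(r)\le-|z(\tau)|(r-\tau)/(4\Lambda)$. So \eqref{eq:a} gives
$|z(\tau)|(r-\tau)\le C\int_s^t\zeta$. Finally,
$t\wedge\tilde\tau-\tau\le\max(1,T/\theta)(r-\tau)$. This proves
\eqref{eq:tau}.

\medskip
{\it 3. Differences of the energy densities.}
By symmetry, let $\tau\le\tilde\tau$ at the label $\xi$. For $t<\tau$,
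\[
|h-\tilde h|\le C\bigl(N^2D+N|z-\tilde z|\bigr)\le CN\zeta .
\]
For $\tau\le t<\tilde\tau$,
\[
|h-\tilde h|\le C|\tilde z|^2\le C|z|^2+CN\zeta\le CN|z(\tau)|+CN\zeta .
\]
For $t\ge\tilde\tau$ both densities vanish. With \eqref{eq:tau}, these bounds
give
\[
\int_s^t|h-\tilde h|\,\d r\le CN\int_s^t\zeta\,\d r .
\]
Integrating in $\xi$ and using \eqref{eq:Nzeta}, we obtain
$\int_s^tH\le C\int_s^tI$.

\medskip
{\it 4. Conclusion.}
Together with \eqref{eq:D}, this gives $I(t)\le d+C\int_s^tI$. Hence
$I\le Cd$ and $D\le Cd$. Every point $y$ equals $Y(t,\xi)$ for some $\xi$.
As $d\le2M$,
\[
|v-\tilde v|(t,y)\le|V-\tilde V|+|\tilde v(t,\tilde Y)-\tilde v(t,Y)|
\le D+MD^{1/2}\le Cd^{1/2},\qquad t\ge s .
\]
Let $s\downarrow0$. Condition (iii) of Definition~\ref{def:diss} gives
$d\to\norm{v(0)-\tilde v(0)}_1$.
\end{proof}

To obtain almost sure convergence of the whole viscous sequence, we need to
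remove the boundedness hypothesis of Proposition~\ref{prop:comp}.

\begin{lem}[Convergence of the whole sequence]\label{lem:whole}
Let $v$ be a dissipative solution on $[0,T]$. Let
$v_n\in C([0,T];H^1)\cap L^2(0,T;H^2)$ solve \eqref{eq:v} with viscosities
$\ep_n\downarrow0$, and suppose $v_n(0)\to v(0)$ in $H^1$. Then $v_n$ is
bounded in $L^\infty(0,T;H^1)$ and converges to $v$ in
$C([0,T]\times\T)\cap L^2(0,T;H^1)$.
\end{lem}

\begin{proof}
By Propositions~\ref{prop:comp} and \ref{prop:stab}, it suffices to prove
boundedness. Let $M=1+\sup_t\norm{v(t)}_1$. Suppose that, along a subsequence,
$\norm{v_n}_1$ first reaches $M$ at times $T_n\to T_*\le T$. Applying
\eqref{eq:en} on $[0,T_n]$ gives
\[
M^2\le\norm{v_n(s)}_1^2+C(T_n-s),\qquad0\le s\le T_n .
\]
Taking $s=0$ shows that $1\le CT_*$, so $T_*>0$. For each $T'<T_*$,
Propositions~\ref{prop:comp} and \ref{prop:stab} give $v_n\to v$ in
$L^2(0,T';H^1)$. Hence $M^2\le(M-1)^2+C(T_*-s)$ for a.e.\ $s<T_*$. This is
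false for $s$ close to $T_*$.
\end{proof}

\subsection{Strong existence}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Choose $\chi$ so that \eqref{eq:A3} holds. By Proposition~\ref{prop:equiv},
almost every path of a dissipative strong solution transforms into a
dissipative solution of \eqref{eq:v}. So Proposition~\ref{prop:stab} gives
uniqueness and (c).

Take $\ep_n$ and $u_{0,n}$ as in (b), for instance $\ep_n=1/n$ and
$u_{0,n}=u_0$. Let $u_n$ be the solutions given by Theorem~\ref{thm:visc}, and
put $v_n=u_n\circ\Phi$. By \eqref{eq:tight} and Fatou's lemma,
\[
\prob\Bigl(\liminf_n\sup_t\norm{u_n}_1>\lambda\Bigr)
\le\sup_n\prob\bigl(\norm{u_{0,n}}_1^2>\lambda\bigr)+C/\lambda
\longrightarrow0\qquad(\lambda\to\infty).
\]
Thus for a.e.\ $\omega$, some subsequence of $v_n(\omega)$ is bounded in
$L^\infty(0,T;H^1)$. Proposition~\ref{prop:comp} yields a dissipative solution
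$v(\omega)$ on $[0,T]$ with $v_y\le\ell$. By Lemma~\ref{lem:whole}, the whole
sequence $v_n(\omega)$ converges to it.

Define $u$ by $u\circ\Phi=v$. Then $u_n\to u$ a.s.\ in
$C([0,T]\times\T)\cap L^2(0,T;H^1)$. In particular, $u$ is adapted. By
Proposition~\ref{prop:equiv}, it is a dissipative strong solution with datum
$u_0$. By uniqueness it does not depend on the approximating sequence, which
proves (b).

The first assertion of (a) follows from $u_x\circ\Phi=\kappa v_y\le\Lambda\ell$.
The second follows from \eqref{eq:mom} with $u_{0,n}=u_0$, weak lower
semicontinuity of the norm, and Fatou's lemma.
\end{proof}

\begin{rem}[Energy inequality]
The solution also satisfies the energy inequality of \cite{GHKP}. Almost
surely, for $s=0$ and a.e.\ $s$, and for every $t>s$,
\begin{align*}
\norm{u(t)}_1^2-\norm{u(s)}_1^2
&\le\int_s^t\!\!\int\Bigl[\sigma'^2u_x^2
+\tfrac14(\sigma^2)''(u^2-u_x^2)\Bigr]\d x\,\d r\\
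&\quad+\int_s^t\!\!\int\sigma'(u^2-u_x^2)\,\d x\,\d W .
\end{align*}
To see this, integrate by parts in \eqref{eq:energy}, drop the viscous term,
and let $n\to\infty$. By Lemma~\ref{lem:whole}, both spatial integrals
converge in $L^2(0,T)$ a.s. Hence the stochastic integrals converge uniformly
in time, in probability. Use strong convergence at time $s$ and lower
semicontinuity at time $t$.
\end{rem}

\begin{rem}[The remaining case]\label{rem:open}
Hypothesis \eqref{eq:H} enters only through \eqref{eq:A3}. That bound makes
$\beta=\kappa_y(t,Y)V$ Lipschitz in $(Y,V)$, which is used in Step~1 of the
proof of Proposition~\ref{prop:stab}. For general $\sigma\in W^{2,\infty}$,
Proposition~\ref{prop:comp} still gives a global dissipative solution of
\eqref{eq:v} for almost every path. We do not know whether it is unique, or
whether it can be chosen adapted.
\end{rem}

\appendix
\section{Analytic and stochastic toolbox}

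The first result is a special case of the Pardoux and Krylov--Rozovskii
theory, see \cite[Theorems 4.2.4 and 4.2.5]{LR}.

\begin{thm}[Variational solutions]\label{thm:KR}
Let $\mathbb V\subset\mathbb H\subset\mathbb V^*$ be a Gelfand triple of
separable Hilbert spaces. Let $F\colon\mathbb V\to\mathbb V^*$ and
$G\colon\mathbb V\to\mathbb H$ be Lipschitz and vanish at $0$. Suppose that
for some $c,C>0$ and all $u,w\in\mathbb V$,
\[
2\langle F(u)-F(w),u-w\rangle+\norm{G(u)-G(w)}_{\mathbb H}^2
\le-c\norm{u-w}_{\mathbb V}^2+C\norm{u-w}_{\mathbb H}^2 .
\]
Then for each $u_0\in L^2(\Omega,\mathcal F_0;\mathbb H)$, the equation
$\d u=F(u)\,\d t+G(u)\,\d W$ with $u(0)=u_0$ has a unique adapted solution in
$L^2\bigl(\Omega;C([0,T];\mathbb H)\cap L^2(0,T;\mathbb V)\bigr)$.

Moreover, suppose $\d u=f_1\,\d t+f_2\,\d W$, where
$u(0)\in L^2(\Omega;\mathbb H)$ and $u,f_1,f_2$ are progressively measurable
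and square integrable on $\Omega\times(0,T)$ with values in
$\mathbb V,\mathbb V^*,\mathbb H$, respectively. Then
\[
\d\norm u_{\mathbb H}^2
=\bigl(2\langle f_1,u\rangle+\norm{f_2}_{\mathbb H}^2\bigr)\d t
+2(f_2,u)_{\mathbb H}\,\d W .
\]
\end{thm}

By stopping, the last formula extends to processes whose norms are only
a.s.\ finite. The second result is a case of \cite[Lemma II.1]{DL}.

\begin{lem}[Commutator estimate]\label{lem:DL}
If $b\in L^1(0,T;H^1(\T))$ and $p\in L^\infty(0,T;L^2(\T))$, then
$(bp^\delta)_y-((bp)^\delta)_y\to0$ in $L^1((0,T)\times\T)$ as
$\delta\downarrow0$.
\end{lem}

\end{document}
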